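\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cf}{{\mathcal F}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\rP}{{\rm P}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\e}{{\rm e}}

\begin{document}

\title[Prunings that give a fragmentation]{The prunings of a L\'evy tree that give a fragmentation process}
\author{Claude}
\date{Autonomous unpublished manuscript}

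\begin{abstract}
We cut a critical or sub-critical L\'evy continuum random tree at its nodes and on its skeleton, with arbitrary time-dependent intensities, and we find all the choices for which the masses of the pieces form a fragmentation process. Abraham and Delmas, and then Voisin, gave one such choice, and Voisin conjectured that there is no other. We prove this when some marginal of the underlying L\'evy process is not singular, which covers the stable trees and the trees with a Brownian part. We disprove it in general: there is a compact L\'evy tree with an infinite-dimensional family of such prunings. We also compute the dislocation measures of the new fragmentations.
\end{abstract}

\maketitle

\section{Introduction}

We study the fragmentation processes that arise from cutting a L\'evy continuum random tree (CRT). Aldous and Pitman \cite{ap} cut the Brownian CRT along its skeleton (see also Abraham and Serlet \cite{as}), and Miermont \cite{m} cut the stable tree at its nodes. Abraham and Delmas \cite{ad} proved that a L\'evy CRT without Brownian part gives a fragmentation when each node is cut at a rate equal to its size. Voisin \cite{v} extended this to all critical or sub-critical L\'evy trees.

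These results concern one member of the large family of prunings of Abraham, Delmas and Voisin \cite{adv}. Their proofs rely on the fact that this pruning does not change the law of the tree conditioned on its mass. Voisin \cite[Section 1.2]{v} conjectured that no other pruning has this property. We turn the theorem of \cite{ad,v} into a necessary and sufficient condition, with no additional assumption on the tree, and we settle the conjecture in both directions.

\subsection{The L\'evy CRT and its prunings}

By a \emph{branching mechanism} we mean a function
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\bigl(\e^{-\lambda\ell}-1+\lambda\ell\bigr)\,\pi(d\ell),
\]
where $\alpha,\beta\ge0$, $\int(\ell\wedge\ell^2)\,\pi(d\ell)<\infty$, and either $\beta>0$ or $\int_{(0,1)}\ell\,\pi(d\ell)=\infty$. Under $\P$, let $X$ be the L\'evy process with $\E[\e^{-\lambda X_t}]=\e^{t\psi(\lambda)}$, and let $\Delta_s$ be its jump at time $s$. We write $\N$ for the excursion measure of $X$ above its infimum, $\sigma$ for the length of the excursion, and $\pi_*$ for the distribution of $\sigma$. Conditioning on $\sigma$ gives $\N=\int\pi_*(dr)\,\N_r$. An excursion codes a tree of mass $\sigma$, see \cite{dlg}. Each jump corresponds to a node of infinite degree, and the size of the node is the size of the jump.

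A \emph{pruning rule} is a pair $(a,p)$, where $a\ge0$ and $p:(0,\infty)\to[0,1]$ is measurable with $\int\ell\,p(\ell)\,\pi(d\ell)<\infty$. The rule marks each node of size $\ell$ independently with probability $p(\ell)$, and puts Poisson marks on the skeleton at rate $a$ per unit length. Its \emph{exponent} is
\[
\phi(\lambda)=a\lambda+\int_{(0,\infty)}\bigl(1-\e^{-\lambda\ell}\bigr)\,p(\ell)\,\pi(d\ell).
\]
The function $\bar\psi=\psi+\phi$ is a branching mechanism with L\'evy measure $(1-p)\pi$. We identify functions $p$ that agree $\pi$-a.e.

A \emph{schedule} is a family of rules $(a_\theta,p_\theta)_{\theta\ge0}$ which is non-decreasing and right-continuous in $\theta$, with $a_0=0$ and $p_0=0$. Given the tree, the nodes receive independent marking times, with distribution function $\theta\mapsto p_\theta(\ell)$ for a node of size $\ell$. The skeleton receives Poisson marks with intensity $da_\theta$ times length. We write $\psi_\theta$ for $\psi$ plus the exponent of $(a_\theta,p_\theta)$, and $\P^\theta$, $\N^\theta$, $\pi_*^\theta$, $\N_r^\theta$ for the objects attached to $\psi_\theta$. The \emph{shifted schedule}
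\[
\Bigl(a_{\theta+t}-a_\theta,\ \frac{p_{\theta+t}-p_\theta}{1-p_\theta}\Bigr)_{t\ge0}\qquad(\text{with }0/0=0)
\]
is a schedule for $\psi_\theta$, with exponents $\psi_{\theta+t}-\psi_\theta$.

A schedule has \emph{rates} $(a,f)$ if $a_\theta=a\theta$ and $p_\theta=1-\e^{-\theta f}$, with $f:(0,\infty)\to[0,\infty)$. It is \emph{canonical} if $a=2\beta c$ and $f(\ell)=c\ell$ for some $c\ge0$. The papers \cite{ad,v} deal with the canonical schedule with $c=1$.

\subsection{Fragmentation}

Two points of the tree lie in the same fragment at time $\theta$ if the path between them carries no mark at that time. Let $\Lambda^\theta$ be the ranked sequence of the masses of the fragments. It belongs to the space $\cs^\downarrow$ of non-increasing, non-negative, summable sequences. Let $\rP_r$ be the law of $\Lambda=(\Lambda^\theta,\theta\ge0)$ under $\N_r$. Let $\rP^\theta_r$ be the same law for the shifted schedule under $\N_r^\theta$.

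Every schedule gives a fragmentation which is inhomogeneous in time. This is a simple consequence of \cite{adv}. The evolution of the fragment containing the root under time-dependent prunings was studied by Bi and He \cite{bh}.

\begin{theo}\label{th:inhom}
For every schedule and every $\theta\ge0$, we have $\sum_i\Lambda_i^\theta=\sigma$ $\N$-a.e. Given $(\Lambda^s,s\le\theta)$, the process $(\Lambda^{\theta+t},t\ge0)$ is distributed as the ranked union of independent processes with laws $\rP^\theta_{\Lambda_1^\theta},\rP^\theta_{\Lambda_2^\theta},\ldots$
\end{theo}

In a fragmentation process, the evolution of a fragment must depend on its mass only, and not on the time.

\begin{defi}\label{def:hom}
A schedule is \emph{homogeneous} if for every $\theta\ge0$:
\begin{itemize}
\item[(H1)] for each $\pi_*$-null set, $\N$-a.e. no fragment at time $\theta$ has its mass in that set;
\item[(H2)] given $\Lambda^\theta$, the process $(\Lambda^{\theta+t},t\ge0)$ is distributed as the ranked union of independent processes with laws $\rP_{\Lambda_1^\theta},\rP_{\Lambda_2^\theta},\ldots$
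\end{itemize}
\end{defi}

Property (H2) is the conclusion of \cite[Theorem 8.3]{ad}. Property (H1) is what gives it a meaning, since $\rP_r$ is defined only for $\pi_*$-a.e. $r$. It holds for every schedule if $\beta>0$ or if $\pi$ is absolutely continuous, see Remark \ref{rem:H1}.

\subsection{Main results}

Suppose $\beta=0$. For a measurable $f:(0,\infty)\to[0,\infty)$ with $\int(f^2\wedge1)\,d\pi<\infty$, consider the L\'evy process
\[
Z^f_t=\lim_{\varepsilon\to0}\Bigl(\sum_{s\le t,\ \Delta_s>\varepsilon}f(\Delta_s)-t\int_{(\varepsilon,\infty)}(f\wedge1)\,d\pi\Bigr).
\]
Let $\cv$ be the set of these $f$ such that, for every $t>0$, $Z^f_t$ is a.s. equal to a measurable function of $X_t$. It is a convex cone, and it contains $f(\ell)=\ell$.

\begin{theo}\label{th:main}
Let $\psi$ be any branching mechanism. A schedule is homogeneous if and only if one of the following holds:
\begin{itemize}
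\item[(A)] it is canonical;
\item[(B)] $\beta=0$ and it has rates $(0,f)$ with $f\in\cv$.
\end{itemize}
In that case $\N^\theta_r=\N_r$ for every $\theta$ and $\pi^\theta_*$-a.e. $r$.
\end{theo}

The next theorem tells when (B) brings something new. The word ``singular'' refers to Lebesgue measure.

\begin{theo}\label{th:dicho}
\leavevmode
\begin{itemize}
\item[(i)] If the law of $X_t$ is not singular for some $t>0$, then every homogeneous schedule is canonical.
\item[(ii)] Suppose the law of $X_t$ is singular for every $t>0$. Then, for Lebesgue-a.e. $b>0$ and every $c>0$, the mechanism $\psi(\lambda)+c(\e^{-b\lambda}-1+b\lambda)$ has a homogeneous schedule which is not canonical, namely the one with rates $(0,\ind_{\{b\}})$.
\item[(iii)] There is a mechanism with $\alpha=\beta=0$, infinite $\pi$ and a compact tree, for which $\cv$ contains every $f\ge0$ with $\int(f^2\wedge1)\,d\pi<\infty$.
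\end{itemize}
\end{theo}

So Voisin's conjecture holds for the stable trees, for the trees with a Brownian part, and whenever $\pi$ has a non-zero absolutely continuous part. It fails in general, and the hypothesis of (i) is sharp up to the addition of one atom to $\pi$. Corollary \ref{cor:rule} treats the conjecture for a single rule. Some singular processes do satisfy the conjecture (Remark \ref{rem:rational}), and among singular processes we have no criterion more explicit than the definition of $\cv$.

The example in (iii) has a further consequence. It is remarked in \cite[Remark 8.5]{ad} that a regular version of $(\N_r)$ would give the fragmentation property for all $r$. Corollary \ref{cor:nocont} shows that a weakly continuous version need not exist.

The difficulty in Theorem \ref{th:main} is necessity. One observes only masses, their laws may have no density, and yet the law of the trees has to be recovered. We do this in two steps. A suitable random subfamily of the fragments is a subordinator bridge, given its sum (Section \ref{sec:gibbs}). These bridges in turn determine the bridges of $X$ (Section \ref{sec:bridges}).

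In the stable case, subordinator bridges already appear in Miermont's formula for the semigroup \cite{m}. Markov processes with the same bridges were studied by Fitzsimmons \cite{f} under density assumptions. For compound Poisson processes, Conforti, Dai Pra and R{\oe}lly \cite{cdr} showed that equality of bridges is governed by the integer relations between jump sizes. Our example in (iii) combines this idea with the lacunary L\'evy measures of Orey \cite{o}.

\subsection{Organization of the paper}

Section \ref{sec:notations} collects the results we quote, describes the fragments at a fixed time and proves Theorem \ref{th:inhom}. Section \ref{sec:bridges} characterizes the mechanisms that have the same conditioned trees. Section \ref{sec:gibbs} shows how to read this relation from the masses of the fragments. We prove Theorem \ref{th:main} in Section \ref{sec:class} and Theorem \ref{th:dicho} in Section \ref{sec:sing}. The dislocation measures are computed in Section \ref{sec:disloc}.

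\section{Pruned L\'evy trees: notations and properties}\label{sec:notations}

\subsection{The underlying L\'evy process}

Let $(\cf_t)$ be the filtration of $X$, and put $\tau_x=\inf\{t;\,X_t<-x\}$. The process $\tau$ is a driftless subordinator with Laplace exponent $\psi^{-1}$, and its L\'evy measure $\pi_*$ is infinite \cite[Chapter VII]{b}. In particular the law of $\tau_x$ has support $[0,\infty)$ for $x>0$. The excursions completed by time $\tau_x$ form a Poisson family with intensity $x\N$, which we call a \emph{forest of size $x$}.

The height process is obtained from $X$ by a formula in which $\psi$ does not appear \cite[Lemma 1.1.3]{dlg}. Hence the marked tree is built from the excursion and the schedule alone.

We often use Mecke's formula: if $\mathcal N$ is a Poisson measure with intensity $\mu$, then
\[
\E\int\mathcal N(dz)\,F(z,\mathcal N)=\int\mu(dz)\,\E[F(z,\mathcal N+\delta_z)].
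\]

A bar, or a prime, denotes an object attached to $\bar\psi$, or to $\psi'$. For a pruning rule, the classical criterion for absolute continuity of L\'evy processes reads as follows, see \cite[Theorem IV.4.39]{js} and \cite[Theorems 33.1 and 33.2]{s}.

\begin{prop}\label{prop:girsanov}
We have $\bar\P\ll\P$ on every $\cf_t$ if and only if $\int p^2\,d\pi<\infty$ and, when $\beta=0$, also $a=0$. If moreover $p<1$ $\pi$-a.e., then the two laws are equivalent on $\cf_t$. If in addition $\beta=0$ and $p=1-\e^{-\theta f}$, the density is $\exp(-\theta Z_t^f-ct)$ for some constant $c$.
\end{prop}

\subsection{The fragments at a fixed time}

In this subsection and the next, we fix a rule with $\phi\ne0$ and write $\Lambda$ for the ranked masses of the fragments. Let $A_s$ be the Lebesgue measure of the individuals before $s$ with no mark on their lineage, and let $C$ be the right-continuous inverse of $A$. The \emph{root fragment} is the tree coded by $X\circ C$, and its mass is $A_\sigma$. We use the main theorem of \cite{adv} and its special Markov property (Theorem 4.2 there).

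\begin{theo}[\cite{adv}]\label{th:adv}
Under $\N$, the root fragment is distributed according to $\bar\N$. Given the root fragment, the marked pieces removed from it form a Poisson measure on $[0,A_\sigma]$ with intensity
\[
du\,\Bigl(a\,\N+\int p(\ell)\,\pi(d\ell)\,\mathbb F_\ell\Bigr),
\]
where $\mathbb F_\ell$ is the law of a marked forest of size $\ell$.
\end{theo}

The first term accounts for cuts on the skeleton, and the second for cuts at nodes. Applying the theorem to each removed tree, and so on, produces the fragments generation by generation.

The \emph{weight} of a fragment of mass $x$ is $ax$ plus the total size of the nodes at which pieces were removed from it. Let $Y$ be a subordinator with Laplace exponent $\phi$. Theorem \ref{th:adv} has the following two consequences.

\begin{itemize}
\item[(B1)] The mass and weight of the root fragment have joint distribution
\[
\kappa(dx,dy)=\bar\pi_*(dx)\,\P(Y_x\in dy).
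\]
Given that they equal $(x,y)$, the removed trees form a marked forest of size $y$.
\item[(B2)] Let $\cg$ be generated by the masses of the fragments, the sizes of the cut nodes, and the incidence relations between fragments and cuts. The positions of the cuts inside the fragments are not recorded. Given $\cg$, the fragments are independent, and a fragment of mass $x$ has law $\bar\N_x$.
\end{itemize}

For (B2), note that once positions are forgotten, the law of what is removed from a fragment depends on that fragment only through its mass.

\subsection{A Poisson representation}\label{sec:poisson}

Let $(u_i,x_i,y_i)$ be the atoms of a Poisson measure with intensity $du\,\kappa(dx,dy)$. For $u\ge0$, let $\cx_u$ be the unordered family of the $(x_i,y_i)$ with $u_i\le u$, and let $\Xi_u$ be the ranked sequence of the corresponding $x_i$. Put
\[
S_u=\sum_{u_i\le u}x_i,\qquad \xi_u=\sum_{u_i\le u}y_i,\qquad \zeta_u=u-\xi_u,\qquad L_z=\inf\{u;\,\zeta_u\ge z\}.
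\]
Then $S$ has the law of $\tau$ under $\bar\P$. The process $\xi$ is a non-zero driftless subordinator with exponent $\bar\psi^{-1}\circ\phi$, so its mean is $\phi'(0)/\bar\psi'(0)\le1$. Hence $L_z<\infty$ and $\zeta_{L_z}=z$ a.s.

Under $\N$, let $L$ be the sum of the weights of all the fragments. If $\phi=0$ we set $L=0$.

\begin{lem}\label{lem:frag}
\leavevmode
\begin{itemize}
\item[(i)] The masses and weights of the fragments of a forest of size $z$ are distributed as $\cx_{L_z}$. Their total weight is $L_z-z$.
\item[(ii)] We have $\sum_i\Lambda_i=\sigma$, $\N$-a.e.
\item[(iii)] We have $\bar\psi^{-1}\sim\psi^{-1}$ at infinity. If $\psi^{-1}(\lambda_n)\sim n^2$, then $\N$-a.e.
\[
L=\lim_{n\to\infty}n^{-2}\sum_i\bigl(1-\e^{-\lambda_n\Lambda_i}\bigr).
\]
\item[(iv)] Given $\psi$, the distribution of $\Lambda$ under $\N$ determines the rule.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $t_{-1}=0$, $t_0=z$ and $t_{k+1}=z+\xi_{t_k}$. These are stopping times, and $t_{k+1}-t_k$ is the total weight of the atoms in $(t_{k-1},t_k]$. By (B1) and the strong Markov property, the atoms in $(t_{k-1},t_k]$, $k\geq 0$, have the joint law of the successive generations of fragments. By induction $t_k\le L_z$. By quasi-left-continuity, the limit $t_\infty$ satisfies $t_\infty=z+\xi_{t_\infty}$, and no atom is added in the limit. So $t_\infty=L_z$.

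(ii) For $\lambda>0$ and $q\ge0$, set $v=v(\lambda,q)=\N[1-\exp(-\lambda\sum_i\Lambda_i-qL)]$. This is finite by (i). Property (B1) gives
\[
v=\int\kappa(dx,dy)\bigl(1-\e^{-\lambda x-(q+v)y}\bigr)=\bar\psi^{-1}\bigl(\lambda+\phi(q+v)\bigr),
\]
that is,
\begin{equation}\label{eq:v}
\phi(q+v)-\phi(v)=\psi(v)-\lambda .
\end{equation}
For $q=0$ we get $v=\psi^{-1}(\lambda)=\N[1-\e^{-\lambda\sigma}]$. Since $\sum_i\Lambda_i\le\sigma$, the two are equal a.e.

(iii) We have $\phi(\lambda)=O(\lambda)=o(\psi(\lambda))$. By convexity, for each $\varepsilon>0$ and all large $\lambda$,
\[
\psi(\lambda)\le\bar\psi(\lambda)\le\psi((1+\varepsilon)\lambda).
\]
This proves the first claim. The variable $n^{-2}\sum_{u_i\le u}(1-\e^{-\lambda_nx_i})$ has mean tending to $u$ and variance $O(n^{-2})$. So it converges a.s. to $u$ for all rational $u$, and then for all $u$ by monotonicity. If the root fragment has weight $y$, then by (B1) and (i) the other fragments are $\cx_{L_y}$, and $L=y+\xi_{L_y}=L_y$. The formula follows.

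(iv) By (iii), which is also true when $\phi=0$, the distribution of $\Lambda$ determines the function $v$. For fixed $q$, $v(\lambda,q)$ covers an interval as $\lambda$ varies. So \eqref{eq:v} determines $\phi(q+\cdot)-\phi$ on an interval, and then on $(0,\infty)$ by analyticity. The limit of this function at $0$ is $\phi(q)$. Finally $\phi$ determines $a$ and $p\pi$.
\end{proof}

\subsection{Proof of Theorem \ref{th:inhom}}

Conservation of mass is Lemma \ref{lem:frag}(ii). Apply (B2) to the rule $(a_\theta,p_\theta)$. Given the tree and the marks present at time $\theta$, the times at which these marks appeared are independent. The law of each time depends only on whether the mark is on the skeleton and, if it is at a node, on the size of the node. So (B2) remains true when we add the times of the cuts to $\cg$.

For $s\le\theta$, the sequence $\Lambda^s$ is measurable for this larger $\sigma$-field, because it is obtained by gluing the fragments along the cuts made in $(s,\theta]$. Hence, given $(\Lambda^s,s\le\theta)$, the fragments at time $\theta$ are independent with laws $\N^\theta_{\Lambda_i^\theta}$. The marks which appear after $\theta$ are independent on distinct fragments, and on each of them they follow the shifted schedule. \qed

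\section{L\'evy trees with the same conditional laws}\label{sec:bridges}

For two branching mechanisms, we write $\psi'\preceq\psi$ if $\N'=w(\sigma)\,\N$ for some measurable $w\ge0$. Equivalently, $\pi'_*\ll\pi_*$ and $\N'_r=\N_r$ for $\pi_*'$-a.e. $r$.

\subsection{Link with the bridges of $X$}

\begin{prop}\label{prop:bridges}
The following are equivalent.
\begin{itemize}
\item[(a)] $\psi'\preceq\psi$.
\item[(b)] For every $x>0$, the law of the ranked jumps of $\tau$ on $[0,x]$ under $\P'$ has a density with respect to their law under $\P$, of the form $W_x(\tau_x)$.
\item[(c)] For every $x>0$, there is $W_x$ such that $\P'=W_x(\tau_x)\,\P$ on $\cf_{\tau_x}$.
\item[(d)] For every $t>0$, there is $h_t$ such that $\P'=h_t(X_t)\,\P$ on $\cf_t$.
\end{itemize}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(c). Let $T$ be the first time the excursion exceeds $x$. The event $\{T<\infty\}$ has finite positive measure under $\N$ and under $\N'$. On this event, let $\omega$ be the path of increments after $T$, stopped when it has gone down by $x$, and let $|\omega|$ be its duration. By the Markov property, $\omega$ has the law of $X_{\cdot\wedge\tau_x}$ and is independent of $\sigma-|\omega|$. So for $G\ge0$,
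\[
\N'(T<\infty)\,\E'[G(X_{\cdot\wedge\tau_x})]=\N[w(\sigma)G(\omega);\,T<\infty]=\E[k(\tau_x)\,G(X_{\cdot\wedge\tau_x})],
\]
where $k(s)=\N[w(s+\sigma-|\omega|);\,T<\infty]$.

(c)$\Rightarrow$(a). Let $(e_i)$ be the excursions completed by time $\tau_1$. By Mecke's formula,
\[
\N'[G]=\E\Bigl[W_1(\tau_1)\sum_iG(e_i)\Bigr]=\N[w(\sigma)\,G],\qquad\text{with } w(r)=\E[W_1(r+\tau_1)].
\]

(c)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c). Given the sizes of the jumps of $\tau$ on $[0,x]$, their locations are independent and uniform under both laws. So $W_x(\tau_x)$ is also the density of the path $(\tau_u,u\le x)$. As $\tau$ has independent stationary increments under both laws, we get for $x,y>0$
\begin{equation}\label{eq:mult}
W_{x+y}(\tau_{x+y})=W_x(\tau_x)\,W_y(\tau_{x+y}-\tau_x)\qquad\P\text{-a.s.}
\end{equation}
Let $\Q$ be the law of the concatenation of independent copies of $X_{\cdot\wedge\tau_1}$ under $W_1(\tau_1)\P$. By \eqref{eq:mult}, $\Q=W_x(\tau_x)\P$ on $\cf_{\tau_x}$ for all $x$, and $\tau_x\to\infty$ $\Q$-a.s. We show that $X$ is a L\'evy process under $\Q$.

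Fix $t,x,y>0$ and an event $B\in\cf_t$ contained in $\{t<\tau_x\}$. On $B$, split the increments of $X$ on $[t,\tau_{x+y}]$ in two pieces. The first piece $\omega_1$ runs until the path has gone down by $y$. The second piece $\omega_2$ runs until it has gone down by a further $x+X_t$. Under $\P$ and given $\cf_t$, these pieces are independent, and $(|\omega_2|,|\omega_1|)$ has the same law as $(\tau_x-t,\tau_{x+y}-\tau_x)$. So \eqref{eq:mult} gives, $\P$-a.s. on $B$,
\[
W_{x+y}(\tau_{x+y})=W_{x+y}(t+|\omega_2|+|\omega_1|)=W_x(t+|\omega_2|)\,W_y(|\omega_1|).
\]
Therefore
\[
\Q[\ind_B\,G(\omega_1)]=\E\bigl[\ind_B\,W_x(t+|\omega_2|)\bigr]\,\E\bigl[W_y(\tau_y)\,G(X_{\cdot\wedge\tau_y})\bigr]=\Q(B)\,\Q[G(X_{\cdot\wedge\tau_y})].
\]
Letting $x$ and then $y$ tend to infinity shows that $X$ is a L\'evy process under $\Q$. It has no negative jumps, and $\tau_1$ has the same law as under $\P'$. The law of $\tau_1$ determines the inverse of the Laplace exponent, so $\Q=\P'$.

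(c)$\Rightarrow$(d). On $\cf_t$ and on the event $\{t<\tau_n\}$, the Markov property gives $\P'=h_{n,t}(X_t)\P$, with $h_{n,t}(z)=\E[W_n(t+\tau_{n+z})]$. Take $h_t=\liminf_nh_{n,t}$.

(d)$\Rightarrow$(c). Let $D$ be the c\`adl\`ag density process. Since $\tau_x$ is finite under both laws, $\P'=D_{\tau_x}\P$ on $\cf_{\tau_x}$. With $T_n=2^{-n}\lceil2^n\tau_x\rceil$, we have $D_{\tau_x}=\lim_nh_{T_n}(X_{T_n})$ a.s. Thus $D_{\tau_x}$ is a function of $\tau_x$ and of the increments of $X$ after $\tau_x$. These increments are independent of $\cf_{\tau_x}$, while $D_{\tau_x}$ is $\cf_{\tau_x}$-measurable. Conditioning on $\cf_{\tau_x}$ shows that $D_{\tau_x}$ is a function of $\tau_x$.
\end{proof}

\subsection{The non-singular case}

The next proof uses a standard fact of Wiener--Pitt type about the Banach algebra $M(\R)$ of complex measures. A character of $M(\R)$ which does not vanish on the ideal $L^1(\R)$ is the evaluation of the Fourier transform at a point.

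\begin{lem}\label{lem:gelfand}
Let $(X,Z)$ be a L\'evy process in $\R^2$ such that, for every $t$, $Z_t$ is a.s. a function of $X_t$. If the law of $X_{t_0}$ is not singular for some $t_0>0$, then $Z_t=cX_t+c't$ for some constants $c,c'$.
\end{lem}

\begin{proof}
For $u\in\R$, let $\mu_u(dx)=\E[\e^{iuZ_{t_0}};\,X_{t_0}\in dx]$. Then $\mu_u^{*n}(dx)=\E[\e^{iuZ_{nt_0}};\,X_{nt_0}\in dx]$. This measure has total variation $1$, because $Z_{nt_0}$ is a function of $X_{nt_0}$. So $\mu_u$ has spectral radius $1$, and some character $\chi$ satisfies $|\chi(\mu_u)|=1$. The singular part of $\mu_u$ has norm less than $1$, so $\chi$ does not vanish on $L^1(\R)$. Hence there is $v\in\R$ such that $(v,u)$ belongs to
\[
\Gamma=\bigl\{(v,u);\ |\E[\e^{ivX_{t_0}+iuZ_{t_0}}]|=1\bigr\}.
\]
The set $\Gamma$ is a closed subgroup of $\R^2$. We have just seen that it is uncountable, so it contains a line through the origin. This line is not $\R\times\{0\}$, since $X_{t_0}$ is not constant. So $Z_{t_0}-cX_{t_0}$ is a.s. constant for some $c$, and the L\'evy process $Z-cX$ is deterministic.
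\end{proof}

\begin{cor}\label{cor:rule}
Let $(a,p)$ be a rule such that the law of $X_t$ under $\bar\P$ is not singular for some $t$. Then $\bar\psi\preceq\psi$ if and only if $a=2\beta q$ and $p(\ell)=1-\e^{-q\ell}$ for some $q\ge0$.
\end{cor}

\begin{proof}
For such a rule, $\bar\psi=\psi(q+\cdot)-\psi(q)$, and (d) holds with $h_t(x)=\e^{-qx-t\psi(q)}$.

Conversely, assume (d), and let $\mu_t$ be the law of $X_t$ under $\bar\P$. We first show that $p<1$ $\pi$-a.e. Under $\P$, we have $h_t(X_t)=0$ on the event that a jump with size in $\{p=1\}$ occurs before $t$. By Mecke's formula, for $\pi$-a.e. $\ell\in\{p=1\}$ and all integers $t$, we have $h_t(X_t+\ell)=0$ $\P$-a.s., hence $\bar\P$-a.s. As $\mu_t$ is carried by $\{h_t>0\}$, the measures $\mu_t$ and $\mu_t*\delta_\ell$ are then mutually singular.

On the other hand, $\mu_t$ is not singular for large $t$. The convolution square of a non-zero density is bounded below on some interval. Taking further convolution powers, we see that for large integers $t$ the absolutely continuous part of $\mu_t$ has a positive density on an interval longer than $\ell$. So no such $\ell$ exists, and $\pi(p=1)=0$.

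By Proposition \ref{prop:girsanov}, $\bar\P$ and $\P$ are equivalent on $\cf_t$. The density $D_t=h_t(X_t)$ is thus positive, and $D_{t+s}=D_t\,h_s(X_{t+s}-X_t)$ a.s. Lemma \ref{lem:gelfand} applied to $(X,\log D)$ gives $D_t=\e^{-qX_t+c't}$, so $\bar\psi=\psi(q+\cdot)-\psi(q)$. This means $a=2\beta q$ and $p(\ell)=1-\e^{-q\ell}$, and $q\ge0$ because $\phi\ge0$.
\end{proof}

\section{Recovering the fragments from their masses}\label{sec:gibbs}

The following proposition is the key to Theorem \ref{th:main}.

\begin{prop}\label{prop:key}
Let $\psi$ and $\psi'$ be branching mechanisms whose inverses are equivalent at infinity. Prune the two trees by rules with exponents $\phi$ and $\phi'$ respectively, where $\phi'\ne0$. Suppose there is a measurable $w\geq0$ such that
\begin{equation}\label{eq:hyp}
\N'[F(\Lambda)]=\N[w(\sigma)\,F(\Lambda)]\qquad\text{for all measurable }F\ge0.
\end{equation}
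Then $\psi'+\phi'\preceq\psi+\phi$.
\end{prop}

\subsection{Thinning the fragments}

We return to the setting of Section \ref{sec:poisson}. Fix $\delta>0$, and put $h(u)=\max(u,0)\,\e^{-u}$. On the event $\{L>\delta\}$, keep each fragment independently with probability $\delta/L$. Let $R\in\cs^\downarrow$ be the ranked masses of the fragments that are kept.

\begin{lem}\label{lem:thin}
For each measurable $H\ge0$ on $(0,\infty)$, there is a measurable function $k_H\ge0$ such that, for all measurable $G\ge0$,
\begin{equation}\label{eq:thin}
\N\bigl[L\,h(L-\delta)\,H(\sigma)\,G(R)\bigr]=\E\bigl[k_H(S_\delta)\,G(\Xi_\delta)\bigr].
\end{equation}
For $H=1$, the function $k_1$ is bounded and everywhere positive.
\end{lem}

\begin{proof}
\emph{Step 1: a ballot formula.} The process $\zeta$ has unit drift, bounded variation and no positive jumps. So its running supremum at time $u$ is the Lebesgue measure of the times before $u$ at which $\zeta$ equals its supremum.

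Given $\cx_u$, the locations $u_i\le u$ are independent and uniform on $[0,u]$. We use the ballot theorem of Tak\'acs \cite{t}: a non-decreasing pure jump process on $[0,u]$, with exchangeable increments and final value $y$, stays below the diagonal with probability $(1-y/u)^+$. After time reversal, it shows that $\zeta$ equals its supremum at time $u$ with conditional probability $\zeta_u^+/u$. The change of variable $z=\sup_{[0,u]}\zeta$ now gives, for $F\ge0$,
\begin{equation}\label{eq:ballot}
\int_0^\infty dz\;\E\bigl[F(z,L_z,\cx_{L_z})\bigr]=\int_0^\infty du\;\E\Bigl[\frac{\zeta_u^+}{u}\,F(\zeta_u,u,\cx_u)\Bigr].
\end{equation}

\emph{Step 2: a potential density.} For $\lambda\ge0$, let
\[
U_\lambda(dz)=\int_0^\infty du\;\e^{-u}\,\E[\e^{-\lambda S_u};\,\zeta_u\in dz].
\]
The measure $U_0$ is the resolvent of the spectrally negative process $\zeta$. It has a bounded density, which is positive on $(0,\infty)$, see \cite[Theorem II.16]{b} and \cite[Corollary 8.9]{k}. Since $U_\lambda\le U_0$, the measure
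\[
U_\lambda*U_\lambda(dz)=\int_0^\infty du\;h(u)\,\E[\e^{-\lambda S_u};\,\zeta_u\in dz]
\]
has a bounded continuous density $g_\lambda$. As $\xi$ is not zero, $U_0$ charges every half-line $(-\infty,z)$. Hence $g_0>0$ on $\R$.

\emph{Step 3: special test functions.} Take $H(r)=\e^{-\lambda r}$ and $G(x)=\prod_{j=1}^dc_j^{\,n_j(x)}$. Here $c_j\in[0,1]$, and $n_j(x)$ counts the terms of $x$ in $B_j$, where $B_1,\ldots,B_d$ are disjoint Borel sets bounded away from $0$. Write $n=(n_1,\ldots,n_d)$, and set
\[
\Psi(u,s,n)=u\,h(u-\delta)\,\e^{-\lambda s}\prod_{j=1}^d\Bigl(1-(1-c_j)\frac\delta u\Bigr)^{n_j}
\]
for $u>\delta$, and $\Psi=0$ for $u\le\delta$. This function is bounded, continuous, and vanishes near the origin. The left side of \eqref{eq:thin} equals $I=\N[\Psi(L,\sigma,n(\Lambda))]$.

By Lemma \ref{lem:frag}(i) and (ii), the vector $(L_z,S_{L_z},n(\Xi_{L_z}))$ is distributed as the value at time $z$ of a L\'evy process in $\R^{d+2}$. Its drift is $(1,0,\ldots,0)$, and its L\'evy measure is the distribution of $(L,\sigma,n(\Lambda))$ under $\N$. So by \cite[Corollary 8.9]{s},
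\[
I=\lim_{z\to0}z^{-1}\,\E\bigl[\Psi(L_z,S_{L_z},n(\Xi_{L_z}))\bigr].
\]
We average over $z\in(0,\varepsilon)$ and use \eqref{eq:ballot}:
\begin{align*}
I&=\lim_{\varepsilon\to0}\frac1\varepsilon\int_\delta^\infty\frac{du}{u}\;\E\bigl[\ind_{\{0<\zeta_u<\varepsilon\}}\,\Psi(u,S_u,n(\Xi_u))\bigr]\\
&=\lim_{\varepsilon\to0}\frac1\varepsilon\int_\delta^\infty du\;h(u-\delta)\,\E\bigl[\ind_{\{0<\zeta_u<\varepsilon\}}\,\e^{-\lambda S_u}\,G(\Xi_\delta)\bigr]\\
&=\lim_{\varepsilon\to0}\E\Bigl[G(\Xi_\delta)\,\e^{-\lambda S_\delta}\,\frac1\varepsilon\int_0^\varepsilon g_\lambda(z-\zeta_\delta)\,dz\Bigr]
=\E\bigl[G(\Xi_\delta)\,\e^{-\lambda S_\delta}\,g_\lambda(\xi_\delta-\delta)\bigr].
\end{align*}
The second equality holds because, given $\cx_u$, each atom falls in $[0,\delta]$ independently with probability $\delta/u$. The third is the Markov property at time $\delta$.

Given $\Xi_\delta$, the variable $\xi_\delta$ has the law of $Y_s$ with $s=S_\delta$. So \eqref{eq:thin} holds with $k_H(s)=\e^{-\lambda s}\,\E[g_\lambda(Y_s-\delta)]$. For $\lambda=0$ this function is bounded and positive.

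\emph{Step 4: general test functions.} The functions $G$ of Step 3 determine finite measures on $\cs^\downarrow$. So for exponential $H$, \eqref{eq:thin} holds for all $G$.

For bounded $H$, the left side of \eqref{eq:thin} defines a finite signed measure $m_H$ on $\cs^\downarrow$. Consider the $H$ for which $m_H$ has a density with respect to the law of $\Xi_\delta$ which is a function of the sum. They form a vector space that contains the exponentials. This space is closed under bounded pointwise limits, since the measures $m_H$ then converge in total variation. By the monotone class theorem it contains all bounded measurable $H$. Monotone convergence gives the case $H\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

By Lemma \ref{lem:frag}(iii), $L$ is given by the same function of $\Lambda$ under $\N$ and under $\N'$. The same is true of $\sigma$. In particular $\phi\ne0$, since otherwise $L$ would vanish $\N'$-a.e. Moreover $R$ is obtained from $\Lambda$ by the same random procedure in both cases.

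Apply Lemma \ref{lem:thin} to $(\psi',\phi')$ with $H=1$, and to $(\psi,\phi)$ with $H=w$. By \eqref{eq:hyp} the two left sides are equal, so
\[
\E\bigl[k_1'(S'_\delta)\,G(\Xi'_\delta)\bigr]=\E\bigl[k_w(S_\delta)\,G(\Xi_\delta)\bigr]\qquad\text{for all }G\ge0.
\]
Since $0<k_1'<\infty$, the law of $\Xi'_\delta$ has density $(k_w/k_1')(S_\delta)$ with respect to the law of $\Xi_\delta$. This holds for every $\delta>0$. It is condition (b) of Proposition \ref{prop:bridges} for the mechanisms $\psi'+\phi'$ and $\psi+\phi$. \qed

\section{Classification of the homogeneous schedules}\label{sec:class}

We now prove Theorem \ref{th:main}. By (B1), property (H1) is equivalent to $\pi^\theta_*\ll\pi_*$.

\subsection{The conditions are sufficient}

In case (B), the rules are admissible: the integral $\int\ell\,(1-\e^{-\theta f})\,d\pi$ is finite, by the Cauchy--Schwarz inequality near $0$ and because $\int_{[1,\infty)}\ell\,d\pi<\infty$. By Proposition \ref{prop:girsanov}, the density of $\P^\theta$ on $\cf_t$ is a function of $Z_t^f$, hence of $X_t$. In case (A), this density is $\e^{-c\theta X_t-t\psi(c\theta)}$.

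In both cases Proposition \ref{prop:bridges} gives $\psi_\theta\preceq\psi$. So (H1) holds, and $\N^\theta_r=\N_r$ for $\pi_*^\theta$-a.e. $r$. A schedule with rates coincides with its shifts, so $\rP^\theta_r=\rP_r$ for $\pi_*^\theta$-a.e. $r$. Theorem \ref{th:inhom} gives (H2).

\subsection{The conditions are necessary}

Consider a homogeneous schedule. We may assume that $\psi_{s_0}\ne\psi$ for some $s_0$, since the zero schedule is canonical. Put $w_\theta=d\pi_*^\theta/d\pi_*$. Under $\N^\theta$, let $\Lambda^{\theta,t}$ be the masses produced at time $t$ by the shifted schedule.

\medskip
\emph{Step 1: for all $\theta,t\ge0$ and measurable $F\ge0$,}
\begin{equation}\label{eq:E}
\N^\theta[F(\Lambda^{\theta,t})]=\N[w_\theta(\sigma)\,F(\Lambda^t)].
\end{equation}
Let $g\ge0$ be bounded and measurable, and zero on some interval $[0,\eta]$. Let $u(r)$ and $u'(r)$ be the expectations of $\exp(-\sum_jg(\Lambda_j^t))$ under $\rP_r$ and $\rP_r^\theta$. They are positive, and equal to $1$ for $r\le\eta$. Comparing (H2) with Theorem \ref{th:inhom} gives
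\[
\prod_iu(\Lambda_i^\theta)=\prod_iu'(\Lambda_i^\theta)\qquad\N\text{-a.e.}
\]
Given the mass $x$ and the weight $y$ of the root fragment at time $\theta$, the remaining mass has the law of $\tau_y$. It is therefore at most $\eta$ with positive probability, and on that event the identity reads $u(x)=u'(x)$. So $u=u'$ $\pi_*^\theta$-a.e. As $g$ is arbitrary, \eqref{eq:E} follows.

\medskip
\emph{Step 2: there is $\theta_0>0$ such that $\psi_{\theta+t}\ne\psi_\theta$ for all $\theta\le\theta_0$ and $t>0$.}

Suppose $\psi_\theta=\psi_{\theta'}$ with $\theta<\theta'$. Then $w_\theta=w_{\theta'}$, so by \eqref{eq:E} the sequences $\Lambda^{\theta,t}$ and $\Lambda^{\theta',t}$ have the same distribution. Lemma \ref{lem:frag}(iv) gives $\psi_{\theta+t}=\psi_{\theta'+t}$ for all $t$. The map $s\mapsto\psi_s$ is thus periodic and non-decreasing on $[\theta,\infty)$, hence constant there. In particular $\psi_\theta(1)\ge\psi_{s_0}(1)>\psi(1)$. By right-continuity at $0$, this is impossible for small $\theta$.

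\medskip
\emph{Step 3: $\psi_\theta\preceq\psi$ for $\theta\le\theta_0$.}

By Steps 1 and 2 and Lemma \ref{lem:frag}(iii), Proposition \ref{prop:key} applies with $\psi'=\psi_\theta$. It gives $\psi_{\theta+t}\preceq\psi_t$ for every $t>0$.

On the event that one fragment at time $t$ has mass greater than $\sigma/2$, let $e^t$ be the excursion which codes it. Otherwise put $e^t=0$. By (B2), given the masses and with $x$ the largest of them, $e^t$ has on this event the law $\N^t_x$ under $\N$, and the law $\N_x^{\theta+t}$ under $\N^\theta$. These laws agree for $\pi_*^{\theta+t}$-a.e. $x$. So \eqref{eq:E} yields, for $\varepsilon>0$ and bounded measurable $G$,
\begin{equation}\label{eq:largest}
\N^\theta[G(\sigma,e^t);\,\sigma>\varepsilon]=\N[w_\theta(\sigma)\,G(\sigma,e^t);\,\sigma>\varepsilon].
\end{equation}

We let $t$ decrease to $0$. Let $A^t$ and $C^t$ be the processes $A$ and $C$ for the rule at time $t$. The mass $A^t_\sigma$ increases, and
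\[
\N\bigl[\e^{-A_\sigma^t}-\e^{-\sigma}\bigr]=\psi^{-1}(1)-\psi_t^{-1}(1)\longrightarrow0.
\]
So $A_\sigma^t\to\sigma$ $\N$-a.e., and $e^t=X\circ C^t$ for small $t$. For $u<A^t_\sigma$ we have $u\le C_u^t\le u+\sigma-A_\sigma^t$. By right-continuity of $X$, it follows that $e^t_u\to X_u$ for every $u$. The same argument applies under $\N^\theta$, since the shifted schedule is right-continuous at $0$.

In \eqref{eq:largest}, take for $G$ a bounded continuous function of $\sigma$ and of finitely many coordinates. Both measures are finite on $\{\sigma>\varepsilon\}$, so dominated convergence gives $\N^\theta=w_\theta(\sigma)\N$.

\medskip
\emph{Step 4: the schedule has rates.}

Let $\theta\le\theta_0$ and $t\ge0$. Prune the tree under $\N^\theta$ by the unshifted rule $(a_t,p_t)$. By Step 3, the distribution of the resulting masses is given by the right side of \eqref{eq:E}. So it is the distribution of $\Lambda^{\theta,t}$. By Lemma \ref{lem:frag}(iv), applied to $\psi_\theta$, the two rules coincide:
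\[
a_{\theta+t}=a_\theta+a_t,\qquad 1-p_{\theta+t}=(1-p_\theta)(1-p_t)\quad\pi\text{-a.e.}
\]
By iteration, for $\pi$-a.e. $\ell$ these relations hold for all rational $\theta,t\ge0$. Recall that $\theta\mapsto p_\theta(\ell)$ is right-continuous and vanishes at $0$. We get $a_\theta=a\theta$ and $p_\theta=1-\e^{-\theta f}$, with $f$ finite.

\medskip
\emph{Step 5: conclusion.}

If $\beta>0$, then $X_t$ has a density under $\P^{\theta_0}$. By Step 3 and Corollary \ref{cor:rule}, the schedule is canonical.

If $\beta=0$, then Step 3 and Proposition \ref{prop:bridges} show that $\P^{\theta_0}$ has on $\cf_t$ a density which is a function of $X_t$. By Proposition \ref{prop:girsanov}, $a=0$, $\int(f^2\wedge1)\,d\pi<\infty$, and $Z_t^f$ is a function of $X_t$. Thus $f\in\cv$. \qed

\begin{rem}\label{rem:H1}
Prune by the canonical rule $(2\beta,1-\e^{-\ell})$. Its exponent is unbounded, so the weight $y$ of the root fragment is positive a.e. By (B1), $\pi_*$ is then a mixture of the laws of $x+\tau_y$ with $y>0$, in which $x$ takes arbitrarily small values. In particular $\pi_*$ always charges every open interval of $(0,\infty)$.

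Suppose now that $X_t$ has a density for every $t$. Kendall's identity $t\,\P(\tau_y\in dt)\,dy=y\,\P(-X_t\in dy)\,dt$, see \cite[Corollary VII.3]{b}, shows that $\tau_y$ has a density for a.e. $y$, and then for all $y>0$ by convolution. By \cite{brh}, this density is a.e. positive on $(0,\infty)$. So $\pi_*$ is equivalent to Lebesgue measure.

If $\beta>0$ or if $\pi$ is absolutely continuous, this applies to every $\psi_\theta$, see \cite[Theorem 27.7]{s}. Then (H1) holds for every schedule. Note also that if (H2) holds with some other family of laws in place of $(\rP_r)$, that family agrees a.e. with $(\rP_r)$, as one sees by taking $\theta=0$.
\end{rem}

\section{Singular L\'evy processes}\label{sec:sing}

\subsection{Proof of Theorem \ref{th:dicho}}

(i) By Theorem \ref{th:main}, we only need to consider $\beta=0$ and $f\in\cv$. Lemma \ref{lem:gelfand} gives $Z_t^f=cX_t+c't$. Comparing jumps, we get $f(\ell)=c\ell$ $\pi$-a.e.

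\medskip
(ii) Here $\beta=0$. Let $\mu_t$ be the law of $X_t$. For an integer $n\ge1$, let $B$ be a Lebesgue-null set which carries $\mu_n$. By Fubini's theorem, $\int\mu_n(B-kb)\,db=0$ for each integer $k\ne0$. So for a.e. $b$ and all $n$, the measures $\mu_n*\delta_{kb}$, $k\ge0$, are mutually singular. The same is then true of the measures $\mu_t*\delta_{kb}$ for each $t\le n$, because a common part of two of them would survive convolution by $\mu_{n-t}$. We may also assume $\pi(\{b\})=0$.

The L\'evy process of the new mechanism is $X_t+bN_t-cbt$, where $N$ is an independent Poisson process with rate $c$. By mutual singularity, its value at time $t$ determines $N_t$. So $\ind_{\{b\}}$ belongs to the cone $\cv$ of the new mechanism. This function is not linear on the new L\'evy measure, since $\pi\ne0$.

\medskip
(iii) Put $\varepsilon_n=2^{-26^n}$ for $n\ge1$, so that $\varepsilon_{n+1}=\varepsilon_n^{26}$. Let $M_n$ be the set of $m\in\Z^n$ such that $|m_j|\le n\varepsilon_j^{-2}$ for all $j\le n$. Its cardinality is at most $(3n)^n\varepsilon_n^{-3}\le\varepsilon_n^{-4}$.

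Choose $b_j$ uniformly in $[\varepsilon_j,2\varepsilon_j]$, independently. For a non-zero $m\in M_n$, the event $|\sum_jm_jb_j|\le\varepsilon_n^6$ has probability at most $2\varepsilon_n^5$. By the Borel--Cantelli lemma, we can fix $(b_j)$ such that for all large $n$
\begin{equation}\label{eq:dioph}
\Bigl|\sum_{j\le n}m_jb_j\Bigr|>\varepsilon_n^6\qquad\text{for all }m\in M_n\setminus\{0\}.
\end{equation}
Take $\alpha=\beta=0$ and $\pi=\sum_j\varepsilon_j^{-3/2}\delta_{b_j}$. We have $\int\ell^2\,d\pi<\infty$ and $\int\ell\,d\pi=\infty$, so this defines a branching mechanism.

For $\varepsilon_n^{-1}\le\lambda\le\varepsilon_{n+1}^{-1}$, the atom $b_n$ alone gives
\[
\psi(\lambda)\ge\e^{-1}\lambda\,\varepsilon_n^{-1/2}\ge\e^{-1}\lambda^{1+1/52}.
\]
Hence $\int^\infty d\lambda/\psi(\lambda)<\infty$. So the height process is continuous \cite[Theorem 1.4.3]{dlg}, and the tree is compact.

Fix $t>0$, and let $N_j$ be the number of jumps of size $b_j$ before $t$. Since $\P(N_j>\varepsilon_j^{-2})\le t\varepsilon_j^{1/2}$, a.s. $(N_1,\ldots,N_n)\in M_n$ for all large $n$. The remainder
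\[
X_t-\sum_{j\le n}b_j\bigl(N_j-t\varepsilon_j^{-3/2}\bigr)
\]
is centered, with variance at most $8t\varepsilon_n^{13}$. By Chebyshev's inequality and the Borel--Cantelli lemma, a.s. its absolute value is less than $\varepsilon_n^6/2$ for all large $n$. By \eqref{eq:dioph}, for all large $n$, the vector $(N_1,\ldots,N_n)$ is therefore the only $m\in M_n$ with non-negative entries such that
\[
\Bigl|X_t-\sum_{j\le n}b_j\bigl(m_j-t\varepsilon_j^{-3/2}\bigr)\Bigr|<\varepsilon_n^6/2 .
\]
So every $N_j$ is a.s. a function of $X_t$, and so is every $Z^f_t$. \qed

\medskip
By Lemma \ref{lem:frag}(iv), functions of $\cv$ which differ on a set of positive $\pi$-measure give different fragmentations.

\subsection{Two complements}

\begin{cor}\label{cor:nocont}
For the mechanism of Theorem \ref{th:dicho}(iii), no version of $(\N_r,r>0)$ is weakly continuous in $r$ for the Skorokhod topology.
\end{cor}

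\begin{proof}
Let $K$ be the number of jumps of size $b_1$ of the excursion, and let $K_1$ be the number of such jumps before $\tau_1$ under $\P$. Use the rates $(0,\ind_{\{b_1\}})$. By Propositions \ref{prop:girsanov} and \ref{prop:bridges}(c), $K_1=g(\tau_1)$ a.s. for some $g$. By Mecke's formula, $K+K_1=g(\sigma+\tau_1)$ $\N\otimes\P$-a.e. So $K$ is $\N$-a.e. a function of $\sigma$.

As $b_1$ is isolated in the support of $\pi$, $K$ agrees a.e. with $\sum_s\chi(\Delta_s)$ for a continuous $\chi$ which vanishes near $0$. For a continuous version, the law of this variable under $\N_r$ would depend continuously on $r$. It is a Dirac mass at an integer for $\pi_*$-a.e. $r$, and these $r$ are dense by Remark \ref{rem:H1}. So $K$ would be a.e. constant. This is false, since $0<\N(K\ge1)<\infty$ and $\N$ is infinite.
\end{proof}

\begin{rem}\label{rem:rational}
If $\beta=0$ and $\pi$ is carried by the rationals, then $\cv$ contains only linear functions. Indeed, let $Z_t^f=g(X_t)$, and let $b,b'$ be atoms of $\pi$ with $mb=m'b'$ for positive integers $m,m'$. Adding $m$ jumps of size $b$, or $m'$ jumps of size $b'$, Mecke's formula gives a.s.
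\[
Z^f_t+mf(b)=g(X_t+mb)=Z^f_t+m'f(b').
\]
So $f(b)/b=f(b')/b'$. Orey's singular processes \cite{o} have dyadic jumps. Thus the hypothesis of Theorem \ref{th:dicho}(i) is not necessary for a given $\psi$.
\end{rem}

\section{Dislocation measures}\label{sec:disloc}

The dislocation measures in case (A) are given in \cite{ad,v}. We treat case (B). When a node is cut at time $\theta$, let $x(\theta)\in\cs^\downarrow$ be the ranked masses of the pieces into which its fragment breaks.

\begin{theo}
Let $\beta=0$ and $f\in\cv$, and consider the schedule with rates $(0,f)$. In the filtration of $\Lambda$, the point process $\sum\delta_{(\theta,x(\theta))}$ has intensity $d\theta\sum_i\nu_{\Lambda_i^{\theta-}}(dx)$. For $\pi_*$-a.e. $r$, the measure $\nu_r$ is carried by the sequences with sum $r$, and for measurable $F\ge0$,
\[
\int\pi_*(dr)\int\nu_r(dx)\,F(x)=\int\pi(d\ell)\,\frac{f(\ell)}{\ell}\;\E\bigl[\tau_\ell\,F(\Delta\tau_u,\,u\le\ell)\bigr].
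\]
Here $(\Delta\tau_u,\,u\le\ell)$ denotes the ranked jumps of $\tau$ on $[0,\ell]$.
\end{theo}

For $f(\ell)=\ell$ this is the formula of \cite[Theorem 9.1]{ad}.

\begin{proof}
For an excursion $e$, let $\Gamma_F(e)=\sum_sf(\Delta_s)\,F(x^s)$, where $x^s$ denotes the ranked masses obtained by cutting the tree only at the node $s$. Given the tree, a node of size $\ell$ is cut at rate $f(\ell)$. So in the filtration generated by the tree and the marks, the sum of the $F(x(\theta))$ has intensity $\sum_i\Gamma_F(e_i^\theta)\,d\theta$, where the $e_i^\theta$ code the fragments. By the proof of Theorem \ref{th:inhom} and by Theorem \ref{th:main}, the law of $e_i^\theta$ given $(\Lambda^s,s\le\theta)$ is $\N_{\Lambda_i^\theta}$. This proves the first claim, with $\nu_r(F)=\N_r[\Gamma_F]$.

We compute $\N[\Gamma_F]$ by the compensation formula. Jumps of size $\ell$ occur at rate $\pi(d\ell)$ during the excursion. After such a jump, the path codes a forest of size $\ell$ until it returns to its level before the jump. By the Markov property, removing the jump and this piece leaves an independent excursion with a distinguished time, distributed according to $\N(de)\ind_{\{s<\sigma\}}ds$. Therefore
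\[
\N[\Gamma_F]=\int\pi(d\ell)\,f(\ell)\int r\,\pi_*(dr)\;\E\bigl[F\bigl(r,(\Delta\tau_u,\,u\le\ell)\bigr)\bigr],
\]
where $F$ is applied to the ranked union of its arguments. By Mecke's formula, the inner integral equals $\ell^{-1}\E[\tau_\ell\,F(\Delta\tau_u,\,u\le\ell)]$.
\end{proof}

\end{document}
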